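\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\x{\mathbf{x}}
\def\dgm{\mathsf{dgm}}
\def\birth{\mathsf{birth}}
\def\death{\mathsf{death}}

\title[Sliding Windows and Three Colors]{Sliding Windows and Three Colors:\\
A Short Proof of the Perea--Harer Persistence Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perea and Harer bounded the maximum $1$-dimensional persistence of a sliding window point cloud from below by the largest Fourier amplitude of the signal. We prove their theorem by giving each sampling time one of three colors. At small scales no simplex of the Rips complex carries all three, so the complex maps to a hollow triangle, around which the sampled curve winds. The only analysis required is a geometric sum and Parseval's identity. The same argument improves the bounds on birth and death, and weakens the condition on the coefficient field. We also derive their two convergence theorems by identifying the limit.
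\end{abstract}

\maketitle

\section{Introduction}

A periodic signal, read through a moving window, traces a closed curve in Euclidean space. Persistent homology measures how long a sample of this curve continues to enclose a hole as the scale grows, and that lifetime is used as a score for periodicity. The score needs a guarantee: a periodic signal should produce a hole which is born early and dies late.

Perea and Harer gave such a guarantee in \cite[Theorem 6.8]{PH}. If the window matches the period and the sample is fine enough, then some $1$-dimensional class is born at a scale proportional to the mesh of the sample, and survives until $\sqrt3$ times the largest normalized Fourier amplitude. This paper gives a short, self-contained proof.

\subsection{Previous Work}

The proof in \cite{PH} has two stages. The first shows that the windows of sines and cosines are mutually orthogonal, and places the curve on a flat torus. The second projects onto one circle of the torus and compares two Rips filtrations. It relies on the fact, used there without proof, that a fine polygon inscribed in a circle of radius $r$ does not bound below the scale $\sqrt3\,r$. This fact follows from the later work of Adamaszek and Adams \cite{AA} on Rips complexes of the circle. See \cite{Perea} for a survey.

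Subsequent work keeps the torus. Gakhar and Perea \cite{GP} obtain lower bounds for quasiperiodic signals by means of a persistent K\"unneth formula. Kim and Jung \cite{KJ} compute the barcode of the whole torus in the maximum metric, starting from that of the circle.

Our ingredients are classical. Coloring vertices and asking for a triangle with three colors is the device of Sperner's lemma \cite{Sperner}. One third of a turn is a familiar threshold for Rips complexes: it appears in the winding fractions of \cite{AA} and in the winding numbers of Virk \cite{Virk}, which are the closest relatives of Theorem \ref{thmColoring}. Equation \eqref{eqMean} is the exactness of the trapezoid rule on trigonometric polynomials.

\subsection{Our Contribution}

We replace the torus, the projection and the Rips filtration of the circle by a single map to a complex with three vertices and three edges. The complete proof of the bound consists of Theorem \ref{thmColoring}, Proposition \ref{propDistance} and the few lines under Theorem \ref{thmMain}. It uses no result of \cite{PH}, no computation of the homotopy type of a Rips complex, and no stability theorem.

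Since nothing is projected away, all the harmonics contribute to the death time, and the proof gives a stronger bound at no extra cost (Corollary \ref{corSharper}). For a train of pulses with $N$ harmonics, the guaranteed death time rises from $\sqrt{3/N}$ to almost $\sqrt2$.

We follow the numbering of the arXiv version of \cite{PH}. Two constants are misprinted there, and Remarks \ref{rmkConstant} and \ref{rmkScaling} explain the necessary corrections.

\subsection{Outline}

Sections \ref{secDefinitions} and \ref{secBackground} fix notation. Section \ref{secColoring} contains the topological step and Section \ref{secMetric} the analytic one. In Section \ref{secPersistence} we prove the bound, and then the convergence theorems. Section \ref{secExamples} works out two examples.

\section{Definitions and Motivation}\label{secDefinitions}

Let $\T=\R/2\pi\Z$, with the arc-length metric, and write $d_H$ for Hausdorff distance. Signals are real-valued functions on $\T$. We put
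\[
\|f\|_2^2=\frac1{2\pi}\int_0^{2\pi}f(t)^2\,dt,\qquad
\widehat f(n)=\frac1{2\pi}\int_0^{2\pi}f(t)e^{-int}\,dt,
\]
and $S_Nf(t)=\sum_{|n|\le N}\widehat f(n)e^{int}$. For $L\in\N$, the signal $f$ is \textbf{$L$-periodic} if it has period $w=2\pi/L$. In that case $\widehat f(n)=0$ unless $L$ divides $n$. If $f$ is not constant, its \textbf{standardization} is $(f-\widehat f(0))/\|f-\widehat f(0)\|_2$.

For $M\in\N$ and $\tau>0$, the \textbf{sliding window} of $f$ at $t$ is
\[
SW_{M,\tau}f(t)=\big(f(t),f(t+\tau),\dots,f(t+M\tau)\big)\in\R^{M+1}.
\]
To \textbf{center and normalize} a vector is to subtract the mean of its entries from each entry, and then divide by the Euclidean length.

\subsection{Motivation}

\begin{example}
The centered and normalized windows of $\cos t$, with $M\ge2$ and $(M+1)\tau=2\pi$, run around a unit circle. Cut the circle into three equal half-open arcs and paint them in different colors. A triangle with one vertex on each arc has a side of length at least $\sqrt3$. On the other hand, Sperner's argument shows that every filling of a fine inscribed polygon contains such a triangle. So the polygon survives until the scale $\sqrt3$.
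\end{example}

\subsection{Approach}

The colors in this example depend only on time. We therefore leave the shape of the curve aside, and color the times. For a signal whose dominant frequency is $m$, we run through the three colors $m$ times. All we need to know about the windows is that nearby times give nearby windows, and that times which are far out of phase give distant ones.

\section{Background: Persistent Homology}\label{secBackground}

Homology has coefficients in a field $\F$. For a pseudometric space $(X,d)$, the \textbf{Rips complex} $R_r(X)$ consists of the finite subsets of diameter at most $r$. We write $\dgm(X,d)$ for the persistence diagram of this filtration, in dimension $1$ unless stated otherwise. The \textbf{maximum persistence} $mp$ of a diagram is the supremum of $\death(\x)-\birth(\x)$ over its points $\x$.

When $X$ is finite, the rank of $H_1(R_b(X))\to H_1(R_r(X))$ is the number of points with $\birth\le b$ and $\death>r$ \cite[Section VII.1]{EH}. As there are finitely many such points, a cycle of $R_b(X)$ which bounds in no $R_r(X)$ with $b\le r<D$ yields a point with $\birth\le b$ and $\death\ge D$.

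Repeating a point does not change a diagram. Indeed, a distance-preserving surjection and any section of it are simplicial at every scale, and their composites are equal or contiguous to the identity. So we may index a cloud $\varphi(T)$ by the set of times $T$, with the pseudometric $\|\varphi(s)-\varphi(t)\|$.

\section{The Coloring Theorem}\label{secColoring}

This section contains all the topology of the proof.

\begin{theorem}[\textbf{Coloring}]\label{thmColoring}
Let $d$ be any pseudometric on the circle $\R/\ell\Z$, and let $T$ be a finite subset whose cyclically consecutive points are at most $2\delta$ apart in arc length. Let $k\in\N$ be nonzero in $\F$. Suppose that $0\le b<D$ and that, for all $t$ and $h$,
\begin{enumerate}
\item[(a)] $d(t,t+h)\le b$ whenever $|h|\le2\delta$;
\item[(b)] $d(t,t+h)\ge D$ whenever $kh/\ell\in[\frac13,\frac23]+\Z$.
\end{enumerate}
Then the polygon through the consecutive points of $T$ yields a point of $\dgm(T,d)$ with $\birth\le b$ and $\death\ge D$.
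\end{theorem}

\begin{proof}
Give $t$ the color $c(t)=\lfloor 3kt/\ell\rfloor \bmod 3$, and fix $r$ with $b\le r<D$.

\emph{No simplex of $R_r(T)$ has all three colors.} Take points of colors $0,1,2$, and let $x_i\in[\frac i3,\frac{i+1}3)$ be the corresponding fractional parts of $kt/\ell$. The three numbers
\[
x_1-x_0,\qquad x_2-x_1,\qquad 1+x_0-x_2
\]
have sum $1$, and each is less than $\frac23$. One of them therefore lies in $[\frac13,\frac23)$, and by (b) two of the points are at distance at least $D$. Thus $c$ is a simplicial map from $R_r(T)$ to the hollow triangle with vertices $0,1,2$.

\emph{The polygon goes $k$ times around the triangle.} List $T$ as $t_0<t_1<\dots<t_J=t_0+\ell$. By (a), $\nu=\sum_{j=1}^J[t_{j-1},t_j]$ is a cycle of $R_b(T)$. We have $2\delta<\ell/(3k)$, since otherwise both (a) and (b) would apply to $h=\ell/(3k)$. So the integer $\lfloor3kt_j/\ell\rfloor$ grows by $0$ or $1$ at each step, and by $3k$ in all. Hence
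\[
c_\#(\nu)=k\big([0,1]+[1,2]+[2,0]\big)\ne0 .
\]
The hollow triangle has no $2$-simplices, so $c_\#(\nu)$ is not a boundary. Therefore $\nu$ is not a boundary in $R_r(T)$.
\end{proof}

\section{The Metric Structure of $SW_{M,\tau}S_Nf$}\label{secMetric}

To check (a) and (b) we need the distances between windows. For a signal $g$, let
\[
d_g(s,t)=\|g(\cdot+s)-g(\cdot+t)\|_2 .
\]

\begin{proposition}\label{propDistance}
Let $f$ be $L$-periodic, $M\ge2N$ and $L(M+1)\tau=2\pi$. Suppose $S_Nf$ is not constant, and let $g$ be its standardization. If $\varphi_\tau(t)$ is the result of centering and normalizing $SW_{M,\tau}S_Nf(t)$, then
\[
\|\varphi_\tau(s)-\varphi_\tau(t)\|=d_g(s,t).
\]
\end{proposition}

\begin{proof}
Every $L$-periodic trigonometric polynomial $u$ of degree at most $2N$ satisfies
\begin{equation}\label{eqMean}
\frac1{M+1}\sum_{j=0}^M u(t+j\tau)=\widehat u(0).
\end{equation}
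Indeed, $u$ is a combination of the functions $e^{iqLt}$ with $|q|\le M$, and for $q\neq0$ the number $e^{iqL\tau}$ is an $(M+1)$-st root of unity other than $1$.

Taking $u=S_Nf$ shows that centering subtracts $\widehat f(0)$. Taking $u=g^2$ then shows that $\varphi_\tau(t)=SW_{M,\tau}g(t)/\sqrt{M+1}$. Finally, take $u=\big(g(\cdot+s)-g(\cdot+t)\big)^2$ and evaluate \eqref{eqMean} at $0$.
\end{proof}

For any $g\in C^1(\T)$, Parseval's identity gives
\begin{equation}\label{eqParseval}
d_g(t,t+h)^2=\sum_{n\in\Z}|\widehat g(n)|^2\,|e^{inh}-1|^2 .
\end{equation}
Since $|e^{inh}-1|\le|nh|$, we get
\begin{equation}\label{eqUpper}
d_g(t,t+h)\le|h|\,\|g'\|_2 .
\end{equation}
If $m\geq1$ and $mh/2\pi\in[\frac13,\frac23]+\Z$, then $|e^{\pm imh}-1|\ge\sqrt3$, and the two terms $n=\pm m$ give
\begin{equation}\label{eqLower}
d_g(t,t+h)\ge\sqrt6\,|\widehat g(m)| .
\end{equation}

\section{The Persistent Homology of Sliding Windows}\label{secPersistence}

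\subsection{The lower bound}

With $g$ as in Proposition \ref{propDistance}, the constants of \cite{PH} are
\[
\widetilde r_n=\sqrt2\,|\widehat g(n)|,\qquad
\kappa_N=\frac{2\sqrt2\,\|S_Nf'\|_2}{\|S_N(f-\widehat f(0))\|_2}=2\sqrt2\,\|g'\|_2 .
\]
The $\widetilde r_n$ are the amplitudes of the harmonics of $S_Nf$, scaled so that $\sum_{n=1}^N\widetilde r_n^{\,2}=1$.

\begin{theorem}[\textbf{Perea--Harer}]\label{thmMain}
Let $f\in C^1(\T)$ be $L$-periodic with $S_Nf$ not constant, let $M\ge2N$, and let $L(M+1)\tau=2\pi$. Let $T\subset\T$ be finite, with
\[
d_H(T,\T)<\delta<\frac{\sqrt6}{\kappa_N}\max_{1\le n\le N}\widetilde r_n ,
\]
and let $\overline Y=\varphi_\tau(T)$ be the centered and normalized cloud. Take $\F=\F_p$ with $p>N$, or $\F=\Q$. Then the curve $\varphi_\tau$ yields a point $\x\in\dgm(\overline Y)$ with
\[
\birth(\x)\le\frac{\delta\kappa_N}{\sqrt2}
\qquad\text{and}\qquad
\death(\x)\ge\sqrt3\max_{1\le n\le N}\widetilde r_n .
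\]
In particular, $mp(\dgm(\overline Y))\ge\sqrt3\max_n\widetilde r_n-\delta\kappa_N/\sqrt2$.
\end{theorem}

\begin{proof}
By Proposition \ref{propDistance}, $\dgm(\overline Y)=\dgm(T,d_g)$. Choose $m\in\{1,\dots,N\}$ with $\widetilde r_m$ largest; then $m\ne0$ in $\F$. Apply Theorem \ref{thmColoring} with
\[
\ell=2\pi,\qquad k=m,\qquad b=2\delta\|g'\|_2=\delta\kappa_N/\sqrt2,\qquad D=\sqrt3\,\widetilde r_m .
\]
The hypotheses on $\delta$ say that the gaps of $T$ are shorter than $2\delta$ and that $b<D$. Condition (a) follows from \eqref{eqUpper}, and condition (b) is \eqref{eqLower}.
\end{proof}

This contains \cite[Theorem 6.8]{PH}, which assumes $\delta<\sqrt3\max_n\widetilde r_n/\kappa_N$ and bounds the birth by $\delta\kappa_N$.

\begin{remark}\label{rmkConstant}
Our $\widetilde r_n$ is the one constructed in the proof of \cite[Theorem 5.6]{PH}, where $\sum\widetilde r_n^{\,2}=1$. The closed formula displayed in that theorem reads $2|\widehat g(n)|$, which is too large by a factor $\sqrt2$ for the norm $\|\cdot\|_2$ used here and in \cite[Proposition 6.4]{PH}. With that value the death bound would be false. For $f=\cos t$ it would equal $\sqrt6$, whereas $\overline Y$ lies on the unit sphere and $R_2(\overline Y)$ is a full simplex. The range of $\delta$ in Theorem \ref{thmMain} covers both readings.
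\end{remark}

The proof discarded all but two terms of \eqref{eqParseval}, and it went around $L$ periods where one would do. To recover these losses, define for an $L$-periodic $g\in C^1(\T)$
\[
D_k(g)=\min\big\{d_g(0,h)\;:\;kh/w\in[\tfrac13,\tfrac23]+\Z\big\}.
\]
By \eqref{eqLower}, $D_k(g)\ge\sqrt6\,|\widehat g(kL)|$.

\begin{corollary}\label{corSharper}
Let $g\in C^1(\T)$ be $L$-periodic, let $T\subset \T$ be finite with $d_H(T,\T)<\delta$, and let $k\in\N$ be nonzero in $\F$. If $2\delta\|g'\|_2<D_k(g)$, then $\dgm(T,d_g)$ has a point with
\[
\birth\le2\delta\|g'\|_2\qquad\text{and}\qquad\death\ge D_k(g).
\]
\end{corollary}

\begin{proof}
The pseudometric $d_g$ descends to $\R/w\Z$, and the image of $T$ there has gaps shorter than $2\delta$. Apply Theorem \ref{thmColoring} to this image, with $\ell=w$, using \eqref{eqUpper} for (a).
\end{proof}

In particular, the bounds of Theorem \ref{thmMain} hold over every field in which $m/L\neq0$, where $m$ is a dominant frequency.

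\subsection{The convergence theorems}

The pseudometric $d_g$ also describes the limits studied in \cite[Theorems 6.6 and 6.7]{PH}. Here, and only here, we use stability \cite[Proposition 5.1 and Theorem 5.2]{CdSO}: totally bounded metric spaces $X,Y$ have Rips persistence diagrams in every dimension, and their bottleneck distance $d_B$ is at most twice the Gromov--Hausdorff distance between $X$ and $Y$. This extends to pseudometrics by identifying points at distance zero. It gives the bound $\max|d-d'|$ for two pseudometrics on one finite set, and twice the Hausdorff distance for two subsets of one space.

\begin{theorem}[\textbf{Convergence}]\label{thmConvergence}
Let $f\in C(\T)$ be nonconstant and $L$-periodic, with standardization $g$ and modulus of continuity $\omega$. Put $\tau_N=w/(2N+1)$. The following hold in every dimension and over every field.
\begin{enumerate}
\item Let $T\subset\T$ be finite, and let $\overline X_N$ and $\overline Y_N$ be the centered and normalized versions of $SW_{2N,\tau_N}f(T)$ and $SW_{2N,\tau_N}S_Nf(T)$. They are defined for large $N$, and
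\[
\lim_{N\to\infty}\dgm(\overline X_N)=\lim_{N\to\infty}\dgm(\overline Y_N)=\dgm(T,d_g).
\]
\item For nonempty closed sets $T,T'\subset\T$,
\[
d_B\big(\dgm(T,d_g),\dgm(T',d_g)\big)\le\frac{2\,\omega(d_H(T,T'))}{\|f-\widehat f(0)\|_2}.
\]
In particular, $\dgm(T,d_g)\to\dgm(\T,d_g)$ as $d_H(T,\T)\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) It suffices to show that, for each pair $s,t\in T$, the distance between the corresponding points tends to $d_g(s,t)$. For $\overline Y_N$ this follows from Proposition \ref{propDistance}, since the standardization of $S_Nf$ tends to $g$ in $L^2$. For $\overline X_N$, the averages over $0\le j\le 2N$ of $f(s+j\tau_N)$ and of $f(s+j\tau_N)f(t+j\tau_N)$ are Riemann sums over one period. So the inner product of the centered windows at $s$ and $t$, divided by $2N+1$, tends to
\[
\|f-\widehat f(0)\|_2^2\cdot\frac1{2\pi}\int_0^{2\pi}g(x+s)\,g(x+t)\,dx .
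\]
For $s=t$ this is $\|f-\widehat f(0)\|_2^2>0$. After normalizing, the inner products therefore tend to those of the translates of $g$, and so do the distances.

(2) Use $d_g(t,t+h)\le\omega(|h|)/\|f-\widehat f(0)\|_2$ and stability.
\end{proof}

\begin{remark}\label{rmkScaling}
Thus the diagrams called $\dgm_\infty(f,T,w)$ and $\dgm_\infty(f,w)$ in \cite{PH} are $\dgm(T,d_g)$ and $\dgm(\T,d_g)$. In \cite[Theorem 6.7]{PH} the norm $\|f-\widehat f(0)\|_2$ is printed as a factor. It belongs in the denominator, since rescaling $f$ leaves the diagrams unchanged.
\end{remark}

\begin{corollary}\label{corLimit}
Let $f\in C^1(\T)$ be $L$-periodic with $\widehat f(0)=0$ and $\|f\|_2=1$, and put $a=\max_n|\widehat f(n)|$. If $T$ is finite and $d_H(T,\T)<\delta<\sqrt3\,a/(\sqrt2\,\|f'\|_2)$, then over $\Q$
\[
mp\big(\dgm_\infty(f,T,w)\big)\ge\sqrt6\,a-2\delta\|f'\|_2,
\qquad
mp\big(\dgm_\infty(f,w)\big)\ge\sqrt6\,a .
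\]
\end{corollary}

\begin{proof}
Choose $k\geq1$ with $|\widehat f(kL)|=a$ and apply Corollary \ref{corSharper} to $g=f$. For the second inequality let $\delta\to0$, using Theorem \ref{thmConvergence}(2) and the fact that $mp$ is $2$-Lipschitz for $d_B$.
\end{proof}

This is \cite[Corollary 6.10]{PH}, with the factor $\sqrt2$ of Remark \ref{rmkConstant} corrected. The constant $\sqrt6$ is optimal. For $f=\sqrt2\cos t$ we have $\sqrt6\,a=\sqrt3$, and $(\T,d_f)$ is the Euclidean unit circle, whose maximum persistence is $\sqrt3$ \cite{AA}.

\section{Examples}\label{secExamples}

In both examples $L=1$, and $g$ is a standardized trigonometric polynomial of degree $N$. By Proposition \ref{propDistance}, Corollary \ref{corSharper} applies to its centered and normalized sliding window point cloud.

\subsection{Pulses}

Let $g(t)=\sqrt{2/N}\sum_{n=1}^N\cos nt$. Every $\widetilde r_n$ equals $1/\sqrt N$, so Theorem \ref{thmMain} guarantees a death time of only $\sqrt{3/N}$. For $h\in[\frac{2\pi}3,\frac{4\pi}3]$, however,
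\[
\sum_{n=1}^N\cos nh=\frac{\sin((N+\frac12)h)}{2\sin(h/2)}-\frac12\le\frac1{\sqrt3}-\frac12<\frac1{12}.
\]
Since $d_g(0,h)^2=2-\frac2N\sum_{n=1}^N\cos nh$, we get $D_1(g)^2\ge2-\frac1{6N}$. A fine sample thus has a class which survives until $\sqrt{2-1/(6N)}$, over every field.

\subsection{The field of coefficients}

Let $g(t)=\sqrt2\,(r_1\cos t+r_2\cos2t)$, with $r_1,r_2>0$ and $r_1^2+r_2^2=1$. In terms of $x=\sin^2(h/2)$,
\[
d_g(0,h)^2=4r_1^2x+16r_2^2x(1-x),
\]
which is concave in $x$. Checking the endpoints of $[\frac34,1]$ and of $[\frac14,\frac34]$ gives
\[
D_1(g)=\min\{\sqrt3,\,2r_1\},\qquad D_2(g)=\sqrt{r_1^2+3r_2^2}.
\]
Take $(r_1,r_2)=(0.6,0.8)$, as in \cite[Section 6.3]{PH}. In characteristic other than $2$, the death bound improves from $\sqrt3\,r_2\approx1.39$ to $D_2(g)\approx1.51$. Over $\F_2$, where Theorem \ref{thmMain} does not apply, we get $D_1(g)=1.2$. As $\delta\to0$, this matches the upper bound on the death of the polygon which Perea and Harer obtain by filling it with a M\"obius band.

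\section{Final Remarks}

The Structure Theorem \cite[Theorem 5.6]{PH} was not needed, but it can be read off from \eqref{eqMean}. That identity makes $u\mapsto SW_{M,\tau}u(0)/\sqrt{M+1}$ a linear isometry on $L$-periodic trigonometric polynomials of degree at most $N$, and this isometry sends $g(\cdot+t)$ to $\varphi_\tau(t)$. The orthogonal decomposition of $\varphi_\tau(t)$ is the image of the Fourier expansion of $g(\cdot+t)$.

Theorem \ref{thmColoring} asks nothing of the pseudometric beyond (a) and (b). It therefore applies to the windows of an untruncated signal, with any $M$ and $\tau$, whenever those two estimates can be checked. It gives only lower bounds, and so leaves open the conjecture in \cite{PH} that matching the window to the period maximizes persistence.

\end{document}
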